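# Unique linear reconstruction of singular surfaces from their silhouettes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallet, Lubbes, Schicho and Vršek reconstruct a surface in $\mathbb P^3$ with ordinary singularities from the discriminant of a projection. Their method must guess the images of the pinch points and leaves a finite ambiguity. We show that in degree $d\ge5$ the surface is unique and is found by linear algebra on the normalized silhouette, with no guessing. The same holds for every surface whose general plane section has only ordinary multiple points and whose points all have multiplicity less than $d/2$. Isolated singularities may otherwise be arbitrary. The bound $d/2$ is sharp in every even degree.

## 1. Introduction

We work over $\mathbb C$. Let $F(x,y,z,w)$ be a squarefree form of degree $d$ containing the monomial $w^d$, and let $S=\{F=0\}$. Let $\pi$ be the projection from $p=(0:0:0:1)$. Lines and planes through $p$ are called *vertical*. Put $\Delta=\operatorname{Disc}_wF$. The *contour* $C=\{F=F_w=0\}$ and the *silhouette* $\Gamma=\{\Delta=0\}$ carry their reduced structures.

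The problem is to recover $F$ from $\Delta$ up to *equivalence*:
$$F\sim cF(x,y,z,\lambda w+\ell(x,y,z)),\qquad c\lambda\ne0,\quad \ell\text{ linear}.$$

### Known results

- For smooth $S$ and a general projection, reconstruction is unique and effective (d'Almeida [1], Forsyth [4]).
- Gallet, Lubbes, Schicho and Vršek [5] treat "good" projections of surfaces with *ordinary singularities*: a double curve, pinch points and normal crossing triple points. Their algorithm guesses which of certain nodes of $\Gamma$ come from pinch points, and each of the exponentially many guesses gives at most one surface. They leave open how to recognize these nodes. In degree 4 they give examples with 2 and with 12 solutions.
- A generic projection of degree at least 5 of a smooth surface is determined, as a cover of $\mathbb P^2$, by its branch curve (Kulikov [6], extended to higher dimensions in [7]). There are versions for ADE singularities under a numerical inequality [9], and for more general smooth covers with prescribed local monodromy [8]. These theorems use only the branch curve of the normalization. They determine the abstract cover, but not its singular model in $\mathbb P^3$, and they give no reconstruction procedure.

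### Admissible projections

The first condition we impose is the following.

**(A1)** Over a general point of each component of $\Gamma$ lies exactly one point of $C$. At this point, either $S$ is smooth and the vertical line has contact 2 (a *fold*), or $S$ consists of $m\ge2$ smooth sheets through $C$ with distinct non-vertical tangent planes.

The component then has multiplicity $1$, respectively $m(m-1)$, in $\Delta$. Write $C=R\cup Z$ and $\Gamma=B\cup W$ for the components of the two kinds.

A singular point of $\Gamma$ is *free* if it is an ordinary node, or an ordinary cusp lying on $B$. It is a *tangency* if $\Gamma$ consists there of a smooth branch of $B$ and a smooth branch of $W$ with intersection number 2. These notions depend only on $\Delta$.

We call $F$ **admissible** if (A1) holds and every singular point $q$ of $\Gamma$ is of one of two types.

**(a)** Either $q$ is free and $C$ is smooth over $q$, or $q$ is a tangency and $C$ has a single point over $q$, which is an ordinary node.

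**(b)** $C$ has a single point $o$ over $q$, the vertical line through $o$ is not in the tangent cone of $S$, and $w$ is a Lipschitz function on $\Gamma$ near $q$.

Let $\tilde\Gamma$ be the normalization of $\Gamma$. Define $V(\Delta)\subset H^0(\tilde\Gamma,\mathcal O(1))$ to be the space of sections that

- take equal values at the two points over each tangency, and
- are Lipschitz on $\Gamma$ at each singular point that is neither free nor a tangency.

By (PT) below, these are finitely many linear conditions. If $F$ is admissible, then $x,y,z,w\in V(\Delta)$.

### New results

**Theorem 1.** Let $F$ be admissible of degree $d\ge5$. Suppose that every point of $S$, other than normal crossing triple points, has multiplicity less than $d/2$. Then:

1. $V(\Delta)$ has basis $x,y,z,w$.
2. Up to a scalar, $F$ is the only form $H$ of degree $d$ such that $H=H_w=0$ on $R$ and $H$ has multiplicity at least $m$ along each $m$-fold component of $Z$.
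3. Every admissible form whose discriminant is proportional to $\Delta$ is equivalent to $F$.

**Theorem 2.** If the general plane section of a reduced surface has only ordinary multiple points, then its projection from a general point is admissible. Every good projection in the sense of [5] is admissible.

**Theorem 3.** In every even degree $d\ge4$ there are two inequivalent admissible surfaces with proportional discriminants and with all multiplicities at most $d/2$.

To reconstruct $S$, take any $u\in V(\Delta)\setminus\langle x,y,z\rangle$, map $\tilde\Gamma$ to $\mathbb P^3$ by $(x:y:z:u)$, and solve the linear system in Theorem 1(2).

In the setting of [5], the conditions on $u$ say only that its values agree over each tangency and each triple point. **The images of the pinch points are exactly the transversal crossings of $B$ and $W$ at which $u$ takes the same value on both branches.** This settles the question left open in [5] for all $d\ge5$.

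The theorems also cover singularities far beyond those of [5]. For example, they apply to every normal surface of degree $d\ge5$ with multiplicities less than $d/2$. They do not cover non-ordinary singular curves such as cuspidal edges.

The use of duality on the silhouette comes from [1, 5]. The ideal of Section 3 is modelled on the first Hodge ideal of Mustață and Popa [11].

## 2. Results used

**(EV)** Let $Y$ be a smooth projective threefold and $L$ a line bundle with $L^d=\mathcal O(D)$, where $D$ is effective. Suppose $E=D_{\rm red}$ has simple normal crossings (snc) and affine complement. Then, for $0\le i<d$,
$$H^j\big(Y,\Omega^k_Y(\log E)\otimes L^{-i}(\lfloor iD/d\rfloor)\big)=0\qquad\text{if } j+k>3.$$
This is the degeneration theorem [3, Theorem 3.2], combined with the vanishing of the cohomology of local systems on an affine variety above its dimension.

**(KV)** Let $D$ be a $\mathbb Q$-divisor with snc support on a manifold $Y$. If $Y$ is projective, $L$ is a divisor, and $L-D$ is nef and big, then $H^j(K_Y+L-\lfloor D\rfloor)=0$ for $j>0$. If $f:Y\to X$ is a projective modification and $-D$ is $f$-nef, then $R^jf_*\mathcal O(K_Y-\lfloor D\rfloor)=0$ for $j>0$. See [10, Chapter 9], and [12] for the analytic case.

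**(PT)** Let $y_i(x)$ be the Puiseux roots of a plane curve germ transversal to $x=0$. Let $u$ be holomorphic on its normalization, with values $u_i(x)$. Then $u$ is Lipschitz for the ambient metric if and only if $\operatorname{ord}(u_i-u_j)\ge\operatorname{ord}(y_i-y_j)$ for all $i\neq j$ [13].

Local arguments take place in the analytic topology.

## 3. A vanishing theorem

In Sections 3–6 we assume the hypotheses of Theorem 1. Put
$$\mu=2/d,\qquad\alpha=1-\mu.$$
Thus $m<d/2$ means $\mu m<1$, and then $\lceil\alpha m\rceil=m$.

Construct a log resolution $f:Y\to\mathbb P^3$ of $S$ by first blowing up the reduced singular locus of $S$, and then resolving without changing the snc locus [14]. Put $E=(f^*S)_{\rm red}$ and
$$A^k=\Omega^k_Y(\log E)(-\lceil\alpha f^*S\rceil).$$
Define $\mathcal Q$ by the exact sequence
$$0\to A^2\to\mathcal Hom(f^*\Omega^1_{\mathbb P^3},A^3)\to\mathcal Q\to0,\qquad \beta\mapsto(\eta\mapsto\eta\wedge\beta).\tag{1}$$

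A local section $\Theta$ of $f_*\mathcal Q$ has local representatives on $Y$. Each sends 1-forms $\eta$ to sections $\Theta(\eta)$ of $A^3$, and two representatives differ by $\eta\wedge\beta$ with $\beta\in A^2$. These data pull back under any generically finite map from a manifold with an snc divisor containing the preimage of $E$. Indeed, logarithmic forms pull back to logarithmic forms, and the pullback of a round-up is at least the round-up of the pullback.

In local coordinates write $\Omega=dx\wedge dy\wedge dw$.

**Lemma 4.** Let $\mathfrak a$ be a local ideal whose zero set lies in $S$. Pass to a higher resolution, if necessary, so that $\mathfrak a\mathcal O_Y=\mathcal O(-D)$. For each $h\in\mathfrak a$ there is a holomorphic germ $g$ on $\mathbb P^3$ such that $\Theta(dh)-g\Omega\in\mathfrak aA^3$ for every representative of $\Theta$.

*Proof.* Since $D$ is supported on $E$, we have $dh\in\mathfrak a\,\Omega^1_Y(\log E)$. So $\Theta(dh)$ is a well-defined section of $A^3/\mathfrak aA^3$. For small $\varepsilon>0$,
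$$\mathfrak aA^3=\mathcal O\big(K_Y-\lfloor(1-\varepsilon)(\alpha f^*S+D)\rfloor\big).$$
By (KV), $R^1f_*(\mathfrak aA^3)=0$. Hence the section lifts to $f_*A^3\subset\omega_{\mathbb P^3}$. ∎

Taking $\mathfrak a=(F)$, we see that $\varphi=\Theta(dF)/\Omega$ restricts to a holomorphic function on $S$. This defines a map
$$f_*\mathcal Q\to\omega_{\mathbb P^3}(S)|_S=\mathcal O_S(d-4).$$
Write its image as $\mathcal I(d-4)$, where $\mathcal I\subset\mathcal O_S$ is an ideal. The map is an isomorphism outside $\operatorname{Sing}S$. Indeed, if $S=\{w=0\}$ locally, then $A^3=\langle\Omega\rangle$ and $A^2=\langle dw\wedge dx,\ dw\wedge dy,\ w\,dx\wedge dy\rangle$.

Write $f_*A^3=\mathfrak j\otimes\omega_{\mathbb P^3}$. The ideal $\mathfrak j$ is trivial outside $\operatorname{Sing}S$. Taking $\Theta=g\Omega\otimes\partial$ shows that
$$g\,\partial F\in\mathcal I\qquad\text{for every } g\in\mathfrak j\text{ and every vector field }\partial.\tag{2}$$

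**Proposition 5.** Let $\bar{\mathcal I}$ be the image of $\mathcal I$ in $\mathcal O_S/(F_w)$. Then $h^1(\bar{\mathcal I}(2d-6))\le4$.

*Proof.* We have
$$A^2(d-2)\cong\Omega^2_Y(\log E)\otimes f^*\mathcal O(-2)(\lfloor\mu f^*S\rfloor),$$
so $H^2(A^2(d-2))=0$ by (EV). By (KV), $H^j(A^3(k))=0$ for $j>0$ and $k\ge d-2$. The Euler sequence then gives $H^1(A^3(d-2)\otimes f^*T_{\mathbb P^3})=0$.

By (1), $H^1(\mathcal Q(d-2))=0$, and by Leray, $H^1(f_*\mathcal Q(d-2))=0$. The kernel of $f_*\mathcal Q\to\mathcal I(d-4)$ has support of dimension at most 1. Therefore $H^1(\mathcal I(2d-6))=0$.

Put $\mathcal I'=\mathcal I+(F_w)$. By (2), $(\mathcal I'/\mathcal I)(2d-6)$ is a quotient of $(\mathcal O_{\mathbb P^3}/\mathfrak j)(d-5)$. The latter sheaf has support of dimension at most 1, and its $H^1$ injects into $H^2(\mathfrak j(d-5))=H^2(A^3(d-1))=0$. Hence $H^1(\mathcal I'(2d-6))=0$.

Finally, the sequence
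$$0\to\mathcal O_S(d-5)\xrightarrow{F_w}\mathcal I'(2d-6)\to\bar{\mathcal I}(2d-6)\to0$$
embeds $H^1(\bar{\mathcal I}(2d-6))$ in $H^2(\mathcal O_S(d-5))\cong H^0(\mathcal O_S(1))^*$, which has dimension 4. ∎

## 4. Residues along the silhouette

For a local section $\varphi$ of $\pi_*\mathcal I$, define a meromorphic function on the plane by summing over the roots $w$ of $F$:
$$T_\varphi=\sum_{F=0}\frac{\varphi}{F_w^2}.$$
Its poles lie on $\Gamma$. If $h$ is holomorphic, then $\sum h/F_w$ is a contour integral of $h\,dw/F$, hence holomorphic. So the polar part of $T_\varphi$ depends only on the image of $\varphi$ in $\bar{\mathcal I}$.

To study the contribution $T$ of the roots near a point $o\in C$, we may replace $F$ by its Weierstrass polynomial $P$ at $o$. This only multiplies $\varphi$ by a unit.

**Lemma 6.** Suppose that a branch $Z_0$ of $Z$ at $o$ lies over a smooth branch $\{x=0\}$ of $W$. Suppose that $\deg P$ equals the multiplicity $m$ of $S$ along $Z_0$. Then there is a holomorphic germ $h$ at $\pi(o)$ such that $T-h/x$ has no pole along $x=0$. Moreover, near a general point of $Z_0$, we have $\varphi/P_w^2=O(1/x)$ on each sheet.

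*Proof.* The branch $Z_0$ is a graph over $\{x=0\}$. After translating $w$ by a function of $y$, we have $Z_0=\{x=w=0\}$. Lemma 4 with $\mathfrak a=(x,w)$ gives holomorphic germs $g_1,g_2$ at $o$ with
$$\Theta(dx)\equiv g_1\Omega,\qquad\Theta(dw)\equiv g_2\Omega\pmod{\mathfrak aA^3}.$$

Now work near a general point of $Z_0$. The roots of $P$ are $a_i=xb_i$, where the $b_i$ are holomorphic and have distinct values. There $Y$ is the blow-up of $Z_0$. In the chart $(x,y,w/x)$, the sheaf $A^3$ is generated by $x^{\lceil\alpha m\rceil-2}\Omega=x^{m-2}\Omega$.

On the $i$-th sheet, $dP=P_w\,d(w-a_i)$. Hence
$$\varphi/P_w=g_2-b_ig_1+O(x^{m-1}),\qquad g_1,g_2=O(x^{m-2}).$$
Also $P_w$ is $x^{m-1}$ times a unit on this sheet. This proves the last assertion, and gives
$$T=\sum\frac{g_2}{P_w}-\frac1x\sum\frac{wg_1}{P_w}+O(1).$$
Both sums are holomorphic at $\pi(o)$. ∎

At a general point of $Z$ we have $w^{m-2}\in\mathfrak j$, so $\varphi=w^{m-2}P_x$ lies in $\mathcal I$ by (2). Since $\sum w^{m-1}/P_w=1$, this choice gives $T=-1/x+O(1)$.

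At a fold we may take $P=w^2-x$. There $\mathcal I=\mathcal O_S$ and $T=(\varphi|_{w=\sqrt x}+\varphi|_{w=-\sqrt x})/4x$.

Thus $T_\varphi$ always has at most simple poles along $\Gamma$, and a pole can occur along each component. Let $\rho(\varphi)\in\omega_\Gamma$ be the Poincaré residue of $T_\varphi\,dx\wedge dy$. The fold formula and the last assertion of Lemma 6 show that
$$\rho(h\varphi)=h|_C\cdot\rho(\varphi)\qquad(h\in\pi_*\mathcal O_S).\tag{3}$$

If $\varphi$ has degree $2d-6$, then $T_\varphi$ has degree $-4$. So $\rho$ defines a map $\pi_*\bar{\mathcal I}(2d-6)\to\omega_\Gamma(-1)$. Write its image as $\mathcal N(-1)$. The subsheaf $\mathcal N\subset\omega_\Gamma$ is nonzero on every component of $\Gamma$. Since $H^1$ is right exact for sheaves supported on curves, Proposition 5 gives
$$h^1(\mathcal N(-1))\le4.\tag{4}$$

## 5. An estimate at an arbitrary singular point

The individual summands of $T$ can have high poles, so we need to exploit cancellation among nearby roots.

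Let $a_1,\dots,a_n\in t\,\mathbb C\{t\}$ be distinct. For a meromorphic germ $H(t,w)$ and an integer $e\ge0$, put
$$\nu_{i,e}(H)=\operatorname{ord}_tH(t,a_i+t^e\zeta),\qquad\zeta\text{ general}.$$

**Lemma 7.** Let $H_1,\dots,H_n$ have poles only on $t\prod(w-a_k)=0$. Suppose that $\nu_{1,0}(H_1)>c$, and that
$$\nu_{i,e}(H_i-H_j)+e>c\qquad\text{whenever } i\ne j\text{ and }e=\operatorname{ord}(a_i-a_j).$$
Then $\operatorname{ord}_t\sum_i\operatorname{Res}_{w=a_i}H_i\,dw>c$.

*Proof.* Put $K(i,e)=\{k:\operatorname{ord}(a_k-a_i)>e\}$. For fixed $e$, these sets partition the indices. Let $H$ have poles as above. Integrating over the circle $w=a_i+t^e\zeta$, with $|\zeta|$ small and fixed, gives
$$\operatorname{ord}_t\sum_{k\in K(i,e)}\operatorname{Res}_{w=a_k}H\,dw\ \ge\ \nu_{i,e}(H)+e.\tag{5}$$

Let $r_e(k)=\min K(k,e)$. Then $r_0(k)=1$, and $r_e(k)=k$ for large $e$. So
$$H_k=H_1+\sum_{e\ge1}\big(H_{r_e(k)}-H_{r_{e-1}(k)}\big).$$
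On each class $K(\cdot,e)$, the indices $i=r_e(k)$ and $j=r_{e-1}(k)$ are constant. Either $i=j$ or $\operatorname{ord}(a_i-a_j)=e$. Now apply (5) to $H_1$ with $e=0$, and to $H_i-H_j$ on each class. ∎

**Proposition 8.** Let $o$ be the origin, suppose $n=\deg P<d/2$, and let $\varphi\in\mathcal I_o$. Let $s\ge N\ge1$ be integers and let $\gamma\in t^N\mathbb C\{t\}$. Then, for general $\xi$,
$$\operatorname{ord}_tT\big(t^N,\gamma(t)+t^s\xi\big)>-N-2s.$$

*Proof.* Substitute $x=t^N$ and $y=\gamma+t^s\xi$, and work near a general point $(0,\xi_0)$. There the discriminant of $P$ is a power of $t$ times a unit. The assertion is unchanged if $t$ is replaced by a power of $t$. So we may assume that
$$P=\prod_i(w-a_i(t,\xi)),$$
where each $a_i$ is holomorphic and divisible by $t$, and each $a_i-a_j$ with $i\neq j$ is a power of $t$ times a unit.

The vector fields $t^s\partial_x$ and $t^s\partial_y$ are holomorphic combinations of $t\partial_t$ and $\partial_\xi$. Therefore, for $\partial=\partial_x$ or $\partial_y$,
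$$\partial a_i\in t^{1-s}\mathcal O,\qquad\partial(a_i-a_j)\in t^{-s}(a_i-a_j)\mathcal O.\tag{6}$$

Take a projective log resolution $Y'$ of $\{tP=0\}$ in $(t,\xi,w)$-space which maps to $Y$ and is an isomorphism over $t\ne0$. Let $E'$ be the reduced total transform, and put
$$A'=\omega_{Y'}(E'-\lceil\alpha\operatorname{div}P\rceil).$$
Then $tA'=\mathcal O(K_{Y'}-\lfloor(1-\varepsilon)(\alpha\operatorname{div}P+\operatorname{div}t)\rfloor)$. By (KV), the first higher direct image of $A'$ vanishes.

Pull back a section $\Theta$ defining $\varphi$, and put
$$\theta_i=\Theta(dw)-(\partial_xa_i)\,\Theta(dx)-(\partial_ya_i)\,\Theta(dy).$$
By (6),
$$\theta_i\in t^{1-s}A',\qquad\theta_i-\theta_j\in t^{-s}(a_i-a_j)A'.$$
Changing the representative of $\Theta$ changes $\theta_i$ by $d(w-a_i)\wedge\beta$, which lies in $(w-a_i)A'\cong A'$. By the vanishing just noted, there are meromorphic germs $g_i(t,\xi,w)$, holomorphic for $t\ne0$, with
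$$g_i\Omega-\theta_i\in(w-a_i)A'.$$
Consequently,
$$g_1\Omega\in t^{1-s}A',\qquad(g_i-g_j)\Omega\in t^{-s}(w-a_i,\,w-a_j)A'.\tag{7}$$
On the sheet $w=a_i$ we have $g_i=\varphi/P_w$. Thus
$$T=\sum_i\operatorname{Res}_{w=a_i}H_i\,dw,\qquad H_i=g_i/P.$$

It remains to check the hypotheses of Lemma 7 with $c=-N-2s$. The substitution $w=a_i+t^e\zeta$ lifts to $Y'$ near a general point of $t=0$. Under it,
$$\Omega=Nt^{N+s+e}\,\frac{dt}t\wedge d\xi\wedge d\zeta.$$
Write $\nu=\nu_{i,e}$. A section $g\Omega$ of $A'$ pulls back to a logarithmic form vanishing to order at least $\alpha\nu(P)$. Since $\nu(w-a_k)\le e$ for every $k$, we have $\nu(P)\le ne$. Therefore
$$\nu(g/P)+e\ \ge\ -\mu\,\nu(P)-N-s\ \ge\ -\mu ne-N-s.$$

Combine this with (7). For $e=0$ we get $\nu_{1,0}(H_1)\ge1-N-2s$. For $e=\operatorname{ord}(a_i-a_j)\ge1$ we get
$$\nu_{i,e}(H_i-H_j)+e\ \ge\ (1-\mu n)e-N-2s\ >\ -N-2s,$$
because $\mu n<1$. ∎

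## 6. Proof of Theorem 1

**Proposition 9.** For every $u\in V(\Delta)$ we have $u\,\mathcal N(-1)\subset\omega_\Gamma$.

*Proof.* A meromorphic form $\eta$ on $\tilde\Gamma$ lies in $\omega_{\Gamma,q}$ exactly when, for every $h\in\mathcal O_{\Gamma,q}$, the residues of $h\eta$ over $q$ sum to zero. Since $\mathcal N$ is an $\mathcal O_\Gamma$-module, it suffices to show that the residues of $u\rho(\varphi)$ over $q$ sum to zero for every $\varphi$.

*Case 1: $q$ is smooth, or of type (a), or the image of a normal crossing triple point.* In the last situation, $C$ consists of the three coordinate axes, and $u$ has the same value on all three. In each situation, $u$ is the restriction to $C$ of a holomorphic function on $S$ near the fibre over $q$. By (3), $u\rho(\varphi)\in\omega_\Gamma$.

In the remaining cases, $q$ is of type (b). So only one point $o$ contributes to $\rho$, and
$$2\le n=\deg P=\operatorname{mult}_oS<d/2,\qquad\operatorname{ord}_q\Delta\ge n(n-1).$$

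*Case 2: $q$ is free and not on $W$.* Then $\operatorname{ord}_q\Delta=2$. We may write $P=w^2-h(x,y)$, where $h$ defines a node or a cusp. So $o$ is an isolated singularity whose projectivized tangent cone is a reduced conic.

Near a general point of this conic, $Y$ is the blow-up of $o$. Since $\lceil2\alpha\rceil=2$, the sheaf $\mathfrak m_oA^3$ is generated there by $\Omega$. By Lemma 4 with $\mathfrak a=\mathfrak m_o$, the functions $\Theta(dx)/\Omega$, $\Theta(dy)/\Omega$ and $\Theta(dw)/\Omega$ are regular there. As $dP$ vanishes at $o$, we get $\varphi(o)=0$.

Hence $T=k/h$ with $k$ holomorphic and $k(q)=0$. This is the adjoint condition for a node or a cusp. So $\rho(\varphi)$ is holomorphic on $\tilde\Gamma$, and there are no residues.

*Case 3: $q$ is a tangency, or a node lying on $W$.* We claim that $n$ equals the multiplicity of $S$ along some branch of $Z$ at $o$.

If one branch of $\Gamma$ belongs to $B$, then $n(n-1)\le\operatorname{ord}_q\Delta=m(m-1)+1$ and $n\ge m\geq 2$. So $n=m$.

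Otherwise $\Gamma=\{xy=0\}$ with both branches in $W$. By the Abhyankar–Jung theorem, each difference of roots of $P$ is a nonconstant fractional monomial times a unit. So any two roots agree on one of the two axes. By (A1), there is exactly one cluster of coinciding roots along each axis. Every pair of roots lies in one of these two clusters, so one cluster contains all $n$ roots. This proves the claim.

By Lemma 6, $T$ is a sum of two functions, each with at most a simple pole along a single smooth branch of $\Gamma$. Again $\rho(\varphi)$ is holomorphic on $\tilde\Gamma$.

*Case 4: all other $q$.* Here $u$ is Lipschitz. Choose $x=0$ transversal to $\Gamma$, and put $x=t^N$ so that the Puiseux roots $y_i$ lie in $t^N\mathbb C\{t\}$. Up to sign, the sum of the residues is the coefficient of $x^{-1}$ in
$$\sum_i\operatorname{Res}_{y=y_i}H_i\,dy,\qquad H_i=u_i(t)\,T(t^N,y).$$
We apply Lemma 7 in the variable $y$. Since $T$ has no pole along $x=0$, we have $\nu_{1,0}(H_1)\ge0$. For $s=\operatorname{ord}_t(y_i-y_j)$, (PT) and Proposition 8 give
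$$\nu_{i,s}(H_i-H_j)+s>s+(-N-2s)+s=-N.$$
So the sum has $t$-order greater than $-N$, and the coefficient vanishes. ∎

**Lemma 10.** If a surface of degree $d\ge3$ satisfies (A1) and its multiple curves have multiplicities less than $d$, then its contour does not lie in a plane.

*Proof.* Cut with a general vertical plane. Let $m_i$ be the multiplicities of the section at the contour points, with $m_i=1$ at folds. Put $e_i=\max(1,m_i(m_i-1))$. Then $\sum e_i=d(d-1)$.

Suppose these points lie on a line. If the line is not a component of the section, then $\sum m_i\le d$ and $e_i<(d-1)m_i$. If it is a component, then it is not vertical, so it contains no fold. In that case $\sum(m_i-1)\le d-1$ and $e_i<d(m_i-1)$. Both cases give $\sum e_i<d(d-1)$, a contradiction. ∎

*Proof of Theorem 1.* (1) By Proposition 9 and Serre duality, multiplication gives a map
$$V(\Delta)\to\operatorname{Hom}(\mathcal N(-1),\omega_\Gamma)\cong H^1(\mathcal N(-1))^*.$$
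It is injective because $\mathcal N$ is nonzero on every component. By (4), $\dim V(\Delta)\le4$. By Lemma 10, the elements $x,y,z,w$ are linearly independent.

(2) Consider a component, of degree $\delta$, of a general vertical plane section of $S$. On its normalization, $F_w$ has $\delta(d-1)$ zeros. They have order 1 at folds and order $m-1$ on each branch through an $m$-fold point. At these points $H$ vanishes to order at least $2$ and $m$, respectively.

Both $2$ and $m/(m-1)$ exceed $d/(d-1)$. So $H$ has more than $\delta d$ zeros, and it vanishes on the component. Hence $F$ divides $H$.

(3) Let $G$ be admissible with discriminant proportional to $\Delta$. It has the same $d$, $B$, $W$, multiplicities $m$, and space $V(\Delta)$. By (1), the fourth coordinate on its contour equals $\lambda w+\ell(x,y,z)$. By Lemma 10, $\lambda\ne0$. Now apply (2) to $G(x,y,z,\lambda w+\ell)$. ∎

## 7. Proof of Theorem 2

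For good projections, admissibility is read off from the seven local forms in [5, Appendix A].

- A pinch point has the form $w^2=x^2y$, and $w=0$ on $C$. It is of type (b).
- A triple point has the form $w(w-x)(w-y)=0$. It is of type (b) by (PT).
- The other five forms are of type (a).

Now let $p$ be general. Choose a finite set $\Sigma\subset\operatorname{Sing}S$ outside which $S$ is locally either smooth, or a union of smooth sheets with distinct tangent planes through a smooth curve $Z$. Let $X$ be the normalization of $S\setminus\Sigma$, and let $D\subset X$ be the preimage of $Z$.

The point $p$ lies on no tangent line of $Z\setminus\Sigma$. The ramification divisor $R\subset X$ is the pullback of a general plane under the Gauss map. By Bertini's theorem, it is smooth and transversal to $D$.

Steps 1 and 2 are a version of the focal argument of Ciliberto and Flamini [2]. If a configuration of points defined by algebraic conditions occurs for general $p$, it can be chosen to vary holomorphically with $p$ in some open set. We let $p$ move in a general plane at infinity, so that
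$$\pi(x,y,w)=(x-aw,\ y-bw).$$

**Step 1: one point.** Let $M=M(a,b)\in R$ lie on a sheet $x=h(y,w)$, and put $\partial=b\partial_y+\partial_w$. Then $R=\{\partial h=a\}$, and $d\pi(T_MX)$ is spanned by $v=(h_y,1)$.

Let $\dot M$ be the derivative of $M$ in the direction $(\dot a,\dot b)=v$. Differentiating $\partial h=a$ gives $d(\partial h)(\dot M)=0$. So $\dot M$ is tangent to $R$. In particular, if $M$ stays in $R\cap D$, then $\dot M=0$.

Suppose the vertical line always has contact at least 3 with the sheet at $M$, that is, $\partial^2h=0$. Smoothness of $R$ gives $\partial_y\partial h\ne0$ and $\dot M=\kappa\partial$ for some $\kappa$. Differentiating $\partial^2h=0$ gives
$$\kappa\,\partial^3h+2\,\partial_y\partial h=0.$$
Hence $\kappa\ne0$ and $\partial^3h\ne0$. So $M\notin D$, the contact is exactly 3, and $R$ projects to an ordinary cusp.

At a point of $R\cap D$, the sheet is therefore a fold. The other sheets are unramified, because $p$ is not on the tangent line of $Z$. So $C$ has a node there, and this node projects to a tangency.

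Call these two kinds of points *special*. In both cases $d\pi(\dot M)=0$. At all other points of $C\setminus\Sigma$, the curve $C$ is smooth and $\pi|_C$ is an immersion.

**Step 2: several points.** Suppose distinct points $M_1,\dots,M_r\in C\setminus\Sigma$ have a common image $q(a,b)$. Their $w$-coordinates $w_i$ are distinct. Let $J$ be the $2\times2$ Jacobian matrix of $q(a,b)$. Then
$$J+w_iI=d\pi\circ dM_i.$$
The image of this map lies in the line $L_i=d\pi(TX)$ if $M_i\in R$, and in the line $L_i=d\pi(TZ)$ if $M_i\in Z$. So a covector annihilating $L_i$ is a left eigenvector of $J$ with eigenvalue $-w_i$. Hence $r\le2$, and $L_1\ne L_2$ if $r=2$.

If $M_1$ is special, Step 1 shows that $J+w_1I$ also kills $L_1$. It is then nilpotent, so $r=1$.

This proves (A1). A general line through a point $o\in\Sigma$ is not in the tangent cone at $o$ and meets $S$ transversally elsewhere. So $o$ is the only contour point over $\pi(o)$, and all singular points of $\Gamma$ outside $\pi(\Sigma)$ are of type (a).

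**Step 3: the Lipschitz condition at $o\in\Sigma$.** We follow Teissier's argument for polar curves [15, Chapter V]. The condition says that $p$ lies on no limit of secants of $C$ at $o$. It is therefore constructible in $p$, and it suffices to verify it on a Zariski dense set.

Choose general affine coordinates centred at $o$, and consider the projections $(x,\,y-bw)$. For $b$ in a suitable disc, $x=0$ is transversal to the silhouette. The branches of the contour are given by Puiseux series $(x,y_i(x,b),w_i(x,b))$ with coefficients holomorphic in $b$. Put $\eta_i=y_i-bw_i$.

On a branch of $R$ we have
$$bF_y+F_w=0,\qquad F_y\,\partial_by_i+F_w\,\partial_bw_i=0.$$
Here $F_y\not\equiv0$, since otherwise $F_w$, and then $F_x$, would also vanish on the branch. So $\partial_by_i=b\,\partial_bw_i$. The same identity holds on branches of $Z$, which do not move.

Therefore $w_i=-\partial_b\eta_i$. For general $b$ it follows that
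$$\operatorname{ord}_x(w_i-w_j)\ge\operatorname{ord}_x(\eta_i-\eta_j).$$
By (PT), $w$ is Lipschitz. ∎

## 8. Proof of Theorem 3

We extend to all even degrees the inversion of quartic Del Pezzo surfaces observed in [5]. Let $d=2k\ge4$, and let $Q(x,y,z)$ be a nondegenerate quadratic form. Take general ternary forms $h_j$ of degree $k-|j|$, for $-k\le j\le k$, and put
$$F=\sum_{j=0}^kh_jw^{k+j}+\sum_{j=1}^kh_{-j}Q^jw^{k-j}.$$

This is a general form of degree $2k$ in the ideal $(w,Q)^k$. By Bertini's theorem, the surface is smooth away from the conic $w=Q=0$. It has multiplicity exactly $k$ at every point of the conic, since $F|_{w=0}=h_{-k}Q^k$. At a general point of the conic it has $k$ distinct tangent planes.

The projective transformations preserving the conic act transitively on $\{w\ne0\}$. So Theorem 2 shows that a general such $F$ is admissible.

Let $G=w^{2k}Q^{-k}F(x,y,z,Q/w)$. It is obtained from $F$ by exchanging $h_j$ and $h_{-j}$, so it is also general and admissible. If $a_i$ are the roots of $F$, then the roots of $G$ are $Q/a_i$, and $\prod a_i$ is a constant multiple of $Q^k$. Therefore
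$$\prod_{i<j}\Big(\frac Q{a_i}-\frac Q{a_j}\Big)^2=\frac{Q^{d(d-1)}}{(\prod a_i)^{2(d-1)}}\prod_{i<j}(a_i-a_j)^2=\text{const}\cdot\prod_{i<j}(a_i-a_j)^2.$$
So the discriminants are proportional.

An equivalence between $F$ and $G$ would preserve the singular conic, and so would have the form $w\mapsto\lambda w$. Comparing coefficients of $w^{k+1}$ would make $h_1$ and $h_{-1}$ proportional. This is false for general forms of degree $k-1\ge1$. ∎
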